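# Balanced Reduction of Linear Mechanical Systems with A Priori Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider order reduction of second-order mechanical systems with colocated actuators and sensors. It has been an open problem to keep symmetric definite mass, damping and stiffness matrices together with an *a priori* $\mathcal H_\infty$ error bound of the kind that balanced truncation provides. We solve it by approximating in first-order balanced coordinates and recovering the mechanical form afterwards. The recovery rests on a necessary and sufficient condition for a stable transfer function to come from a mechanical system with a prescribed number of degrees of freedom. For $m$ velocity outputs, at most $k+m$ degrees of freedom achieve, up to an arbitrarily small excess, the classical bound $2\sum_{j>k}\sigma_j$ in the ordinary Hankel singular values. For position outputs, at most $2k+m$ degrees of freedom achieve the bound $8\pi\sum_{j>k/2}\sigma_j$. An example shows that semidefinite damping can require additional degrees of freedom.

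## 1 Introduction

Models of flexible structures, machines and microsystems are usually given by mass, damping and stiffness matrices. After spatial discretization, these matrices are often too large for repeated simulation or controller design. A smaller model with nearly the same input-output behavior is then needed.

Such a model is most useful if it is again mechanical. Symmetry of the three matrices expresses reciprocity, and their definiteness gives meaning to kinetic energy, potential energy and dissipation.

Balanced truncation and Hankel-norm approximation [5] bound the $\mathcal H_\infty$ error by the neglected Hankel singular values, but they destroy the second-order form. Second-order variants have been developed since 1996 [12,2,13,8]. They keep the form and lose the bound. Parameter optimization [14] often gives accurate structured models, but has no *a priori* guarantee. The closest result is due to Dorschky, Reis and Voigt [4], who convert a positive real balanced truncation into second-order form for velocity outputs. Their mass and stiffness matrices are positive definite. However, their damping matrix may have up to $m$ negative eigenvalues unless the system is overdamped. Their bound, taken from [7], is in the gap metric and involves positive real characteristic values. As recently as August 2026, it was noted in [9, Sec. 4.4] that no second-order balancing method has an error bound like that of unstructured balanced truncation.

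This paper obtains such a bound by a strategy that Cheng, Scherpen and Besselink [3] used for networked passive systems. They let balancing destroy the graph structure while retaining a coordinate-free spectral property. A necessary and sufficient realization theorem then turns that property back into a graph Laplacian. We identify the corresponding property for mechanical systems, which turns out to be an inertia count. There are three contributions. First, we characterize the transfer functions of stable mechanical systems and determine their least number of degrees of freedom (Theorem 10). Second, for velocity outputs we obtain the twice-the-tail bound with all three matrices positive definite (Theorem 12), and we compare the resulting order with a lower bound (Theorem 13). Third, we obtain a tail bound for position outputs (Theorem 14).

Section 2 collects facts on inertia and states the problem. Section 3 contains the construction and the error analysis. Section 4 gives an example, and Section 5 concludes.

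*Notation:* For a real symmetric matrix $P$, the numbers of positive, negative and nonpositive eigenvalues are $n_+(P)$, $n_-(P)$ and $n_\le(P)$. The restriction of its quadratic form to a subspace $\mathcal X$ is $P|_{\mathcal X}$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\rm Fr}$, and the $\mathcal H_\infty$-norm is $\|\cdot\|_\infty$. Transfer functions are real rational, proper and $m\times m$. A transfer function $G$ is *stable* if its poles have negative real part, and *symmetric* if $G=G^\top$. A stable symmetric $G$ is *positive real* if $\operatorname{Re}G(\mathrm i\omega)\ge0$ for all real $\omega$. The Hankel operator of $G$ on $L^2(0,\infty;\mathbb R^m)$ is $\Gamma_G$, with singular values $\sigma_1(G)\ge\sigma_2(G)\ge\cdots$.

## 2 Preliminaries and Problem Formulation

A *mechanical system of order $N$* is an asymptotically stable system

$$M\ddot q+D\dot q+Kq=Fu,\qquad M>0,\quad D\ge0,\quad K>0,\tag{1}$$

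with symmetric $M,D,K\in\mathbb R^{N\times N}$ and $F\in\mathbb R^{N\times m}$. The velocity output $F^\top\dot q$ and the position output $F^\top q$ have the transfer functions

$$G(s)=F^\top Z(s)^{-1}F,\qquad H(s)=G(s)/s,\qquad\text{where } Z(s):=sM+D+K/s.$$

A *symmetric realization* of a transfer function $G$ is a triple $(A,B,S)$, with $S=S^\top$ nonsingular and $SA=A^\top S$, such that

$$G(s)=G(\infty)+C(sI-A)^{-1}B,\qquad C:=B^\top S.$$

If $G$ is symmetric, every minimal realization admits such an $S$ [15]. For (1) with velocity output, a possibly nonminimal symmetric realization is

$$A=\begin{bmatrix}0&I\\-M^{-1}K&-M^{-1}D\end{bmatrix},\quad B=\begin{bmatrix}0\\M^{-1}F\end{bmatrix},\quad S=\begin{bmatrix}-K&0\\0&M\end{bmatrix}.\tag{2}$$

The first two lemmas are standard.

**Lemma 1.** *Let $P=P^\top$ and $PA=A^\top P$, where $A\in\mathbb R^{n\times n}$.*

*(a) If a real rational function $f$ is finite and nonzero at the eigenvalues of $A$, and positive at the real ones, then $Pf(A)$ is congruent to $P$.*

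*(b) If $A$ has $c$ pairs of nonreal eigenvalues, counted with multiplicity, then $n_\pm(P)\le n-c$.*

**Proof.** Choose a branch of $\sqrt f$ near each eigenvalue, compatibly with complex conjugation. Hermite interpolation gives a real polynomial $h$ with $h(A)^2=f(A)$. Hence $Pf(A)=h(A)^\top Ph(A)$, which proves (a).

The spectral subspaces of the real and the nonreal eigenvalues are $P$-orthogonal. On the latter, (a) with $f=-1$ gives $n_+=n_-\le c$. The former has dimension $n-2c$, and (b) follows. ∎

**Lemma 2** (cf. [1]). *If $P=P^\top$ is nonsingular and $L$ has as many rows as $P$, then*

$$n_\le\big(P|_{\ker L^\top}\big)=n_-(P)-n_-(L^\top P^{-1}L).$$

**Proof.** Count the positive eigenvalues of $\begin{bmatrix}P&L\\L^\top&0\end{bmatrix}$. A Schur complement gives $n_+(P)+n_-(L^\top P^{-1}L)$. A basis adapted to $\ker L^\top$ gives $n_+(P|_{\ker L^\top})+\operatorname{rank}L$. Subtract both numbers from the size of $P$. ∎

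The next lemma replaces a parameter-dependent family of subspaces by a single subspace. For $r=1$ it is a form of Finsler's lemma and the S-lemma. It is a real, one-sided counterpart of the theorem of Li and Sze [11] on higher rank numerical ranges. The proof is in Appendix A.

**Lemma 3.** *Let $P$ and $Q$ be real symmetric matrices of the same size.*

*(a) If $n_\le(P+\beta Q)\ge r$ for all $\beta\in\mathbb R$, then some real $r$-dimensional subspace $\mathcal X$ satisfies $P|_{\mathcal X}\le0$ and $Q|_{\mathcal X}=0$.*

*(b) If $n_\le(P+\beta Q)\ge r$ for all $\beta\ge0$, then some real $r$-dimensional subspace $\mathcal X$ satisfies $P|_{\mathcal X}\le0$ and $Q|_{\mathcal X}\le0$.*

**Definition 4.** Let $(A,B,S)$ be a minimal symmetric realization of a stable $G$. Put

$$\iota_t(G):=n_+\big(S(A+tI)\big),\qquad \iota(G):=\max_{t>0}\iota_t(G).$$

The *number of modes* $\mu(G)$ is the number of eigenvalues of $A$, where each nonreal conjugate pair counts once.

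The block Hankel matrix $[CA^{j+l}(A+tI)B]_{j,l\ge0}$ depends only on $G$. In any symmetric realization it equals $\mathcal R^\top S(A+tI)\mathcal R$, where $\mathcal R=[B,AB,\dots]$. Hence $\iota_t(G)$ is well defined, and $\iota_t(G)\le n_+(S(A+tI))$ also for nonminimal realizations. Using direct sums and Lemma 1(b), we obtain

$$\iota_t(G_1+G_2)\le\iota_t(G_1)+\iota_t(G_2),\qquad \iota(G)\le\mu(G)\le\deg G.\tag{3}$$

**Problem 5.** Given (1) with velocity or position output, find a system

$$\hat M\ddot{\hat q}+\hat D\dot{\hat q}+\hat K\hat q=\hat Fu,\qquad \hat q\in\mathbb R^r,\tag{4}$$

with the same type of output, such that:

- $\hat M$, $\hat D$ and $\hat K$ are symmetric positive definite;
- the $\mathcal H_\infty$ error is at most an absolute constant times a tail sum of the Hankel singular values of the given system;
- $r$ is bounded linearly in $m$ and the index at which the tail starts, independently of $N$.

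## 3 Main Results

The construction has three steps. We compute a symmetric first-order approximation, correct it so that it satisfies two sign conditions, and change coordinates to obtain (4).

### 3.1 Symmetric Approximation by Balancing

Glover's approximation can be chosen symmetric. We include the verification.

**Lemma 6.** *Let $G$ be stable and symmetric, with Hankel singular values $\sigma_j$. Suppose $\sigma_k>\sigma_{k+1}$, and put $\delta:=\sum_{j>k}\sigma_j$. There is a stable symmetric $G_k$ of degree at most $k$ with*

$$\|\Gamma_G-\Gamma_{G_k}\|=\sigma_{k+1},\qquad\|G-G_k\|_\infty\le\delta.\tag{5}$$

**Proof.** Put $\sigma=\sigma_{k+1}$. If $\sigma=0$, take $G_k=G$. Otherwise take a minimal balanced realization with Gramian $\Sigma=\operatorname{diag}(\Sigma_1,\sigma I)$, where $\Delta:=\Sigma_1^2-\sigma^2I$ is nonsingular. Partition $A,B,C$ accordingly.

By [5, Thms. 6.3, 7.2 and 9.7], the following holds for any orthogonal $U$ with $B_2=-C_2^\top U$. The stable part of the system

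$$\begin{aligned}\tilde A&=\Delta^{-1}(\sigma^2A_{11}^\top+\Sigma_1A_{11}\Sigma_1-\sigma C_1^\top UB_1^\top),\\ \tilde B&=\Delta^{-1}(\Sigma_1B_1+\sigma C_1^\top U),\qquad \tilde C=C_1\Sigma_1+\sigma UB_1^\top\end{aligned}$$

has degree $k$, and it satisfies (5) after a suitable constant matrix is added.

Equality of the two Gramians means $S\Sigma S=\Sigma$. Thus $\Sigma^{1/2}S\Sigma^{1/2}$ squares to $\Sigma^2$ and so commutes with $\Sigma$. It follows that $S\Sigma=\Sigma S$ and $S^2=I$. We may therefore take $S=\operatorname{diag}(S_1,S_2)$ diagonal, with entries $\pm1$.

The Lyapunov equations give $B_2B_2^\top=C_2^\top C_2=S_2B_2B_2^\top S_2$. Hence rows of $B_2$ that belong to opposite signs in $S_2$ are orthogonal. Let $U$ be $-I$ on the span of the rows with sign $+1$, and $I$ on its orthogonal complement. Then $U=U^\top$ and $B_2=-C_2^\top U$.

With this choice, $S_1\Delta\tilde A$ is symmetric and $S_1\Delta\tilde B=\tilde C^\top$. So the displayed system and its stable part have symmetric transfer functions. Replacing the constant matrix by its symmetric part does not increase the error. ∎

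### 3.2 Restoration of Passivity

Passivity concerns the even part of a transfer function on the imaginary axis. A mechanical realization also constrains the even part on the real axis.

**Definition 7.** A stable symmetric $G$ is *admissible* if it is positive real and $G(t)+G(-t)\le0$ for all sufficiently small and all sufficiently large $t>0$. Its *mechanical index* is

$$\kappa(G):=\max_t\ \Big[\iota_t(G)+n_+\big(G(t)+G(-t)\big)\Big],\tag{6}$$

where the maximum is over all $t>0$ such that $-t$ is not a pole.

Admissibility implies $G(0)=G(\infty)=0$. The following modification makes any stable symmetric positive real function admissible.

**Lemma 8.** *Let $Y$ be stable, symmetric and positive real. For $a>1$ put $\eta=a^{-3/2}$ and*

$$Y_a(s):=Y(s)+\eta I-\frac{s}{s+a}\big(Y(\infty)+\eta I\big)-\frac1{1+as}\big(Y(0)+\eta I\big).\tag{7}$$

*(a) For all large $a$, $Y_a$ is admissible and $\kappa(Y_a)\le\iota(Y)+m$.*

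*(b) If $G$ is stable and $G(0)=G(\infty)=0$, then $\limsup_{a\to\infty}\|G-Y_a\|_\infty\le\|G-Y\|_\infty$.*

*(c) If $Y(0)=0$, then $\|(Y_a-Y)/s\|_\infty\to0$ as $a\to\infty$.*

**Proof.** (a) Write $\tfrac12(Y(s)+Y(-s))=\Psi(x)$ with $x=-s^2$, and define $\Psi_a$ from $Y_a$ in the same way. The rational function $\Psi$ is finite and positive semidefinite on $[0,\infty]$. The even parts of $s/(s+a)$ and $1/(1+as)$ are $x/(x+a^2)$ and $1/(1+a^2x)$. Consequently,

$$\begin{aligned}\frac{(x+a^2)(1+a^2x)}{x}\,\Psi_a(x)={}&(a^4-1)\big(\Psi(x)+\eta I\big)+(1+a^2x)\big(\Psi(x)-\Psi(\infty)\big)\\&+\Big(1+\frac{a^2}x\Big)\big(\Psi(x)-\Psi(0)\big).\end{aligned}\tag{8}$$

Let $\Omega_a=(-\infty,-a^2)\cup(-a^{-2},0)\cup(0,\infty)$. There is a constant $c$ such that, for all large $a$ and all $x\in\Omega_a$,

$$\|\Psi(x)-\Psi(\infty)\|\le\frac c{1+|x|},\qquad\|\Psi(x)-\Psi(0)\|\le\frac{c|x|}{1+|x|}.$$

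These estimates imply $\Psi\ge-c(1+a^2)^{-1}I$ on $\Omega_a$. They also show that the last two terms of (8) together have norm at most $c(1+a^2)$. The right side of (8) is therefore at least $\big((a^4-1)\eta-2ca^2\big)I$, which is positive for large $a$.

The scalar factor on the left of (8) has the sign of $x$ on $\Omega_a$. Hence $Y_a$ is positive real, and $Y_a(t)+Y_a(-t)<0$ for positive $t\notin[1/a,a]$. So $Y_a$ is admissible.

The last two terms of (7) have symmetric realizations with $(A,S)=(-aI_m,I_m)$ and $(-a^{-1}I_m,-I_m)$. By (3), $\iota_t(Y_a)\le\iota(Y)$ for $t\in[1/a,a]$, and $\iota_t(Y_a)\le\iota(Y)+m$ otherwise. The second summand in (6) is at most $m$ in the first case and zero in the second. This proves (a).

(b) As $a\to\infty$, we have, uniformly for $s=\mathrm i\omega$ in each range,

$$Y_a(s)-G(s)=o(1)+\begin{cases}\dfrac{as}{1+as}\,Y(0),&|\omega|\le a^{-1/2},\\[6pt] Y(s)-G(s),&a^{-1/2}\le|\omega|\le a^{1/2},\\[4pt] \dfrac a{s+a}\,Y(\infty),&|\omega|\ge a^{1/2}.\end{cases}$$

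Each expression has norm at most $\|G-Y\|_\infty$, because $G(0)=G(\infty)=0$.

(c) Here $(Y_a-Y)/s=\eta a(1+as)^{-1}I-(s+a)^{-1}(Y(\infty)+\eta I)$, whose norm is $O(a^{-1/2})$. ∎

For velocity outputs, positive realness will be restored by the familiar device of adding a constant. For position outputs, the property to be restored is $\operatorname{Im}H(\mathrm i\omega)\le0$ for $\omega>0$, and a constant has no effect on it. We add real poles instead, and then remove most of them by Lemma 3.

**Lemma 9.** *Let $H$ and $J$ be stable, symmetric and strictly proper, with $\operatorname{Im}H(\mathrm i\omega)\le0$ for $\omega>0$. There is a stable, symmetric, strictly proper $R$ such that $\operatorname{Im}(J+R)(\mathrm i\omega)\le0$ for $\omega>0$ and*

$$\deg R\le\mu(J),\qquad\|R\|_\infty\le2\pi\tau,\qquad\text{where }\tau:=\sum_j\sigma_j(H-J).$$

**Proof.** We may assume $E:=H-J\ne0$.

*Step 1: a correction of arbitrary degree.* We begin with a nuclear-norm estimate in the spirit of [6]. For a balanced realization $(A_E,B_E,C_E)$ of $E$, put

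$$w(v):=\|C_E(\mathrm ivI-A_E)^{-1}\|_{\rm Fr}\,\|(\mathrm ivI-A_E)^{-1}B_E\|_{\rm Fr}>0.$$

Both Gramians have trace $\tau$. The Cauchy–Schwarz inequality and Parseval's identity therefore give $\int_0^\infty w\le\pi\tau$. The function

$$g(v):=\operatorname{Im}E(\mathrm iv)=-v\,C_E(\mathrm ivI-A_E)^{-1}(-\mathrm ivI-A_E)^{-1}B_E$$

satisfies $\|g(v)\|\le vw(v)$ and $\|g'(v)\|\le\|E'(\mathrm iv)\|\le w(v)$. Integrate $(vg)'$ over $(0,\omega)$ and $(g/v)'$ over $(\omega,\infty)$, and average the two resulting bounds. This yields

$$\|g(\omega)\|\le\int_0^\infty\min\Big\{\frac v\omega,\frac\omega v\Big\}w(v)\,dv<\int_0^\infty\frac{2v\omega}{v^2+\omega^2}\,w(v)\,dv.$$

With $x=\omega^2$, this becomes

$$(1+x)\,\|C_E(xI+A_E^2)^{-1}B_E\|<\int_0^\infty\frac{v(1+x)}{x+v^2}\,2w(v)\,dv.\tag{9}$$

The left side is continuous on the compact interval $[0,\infty]$. Inequality (9) also holds at both endpoints, where the integral diverges.

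By compactness, (9) holds for all $x\in[0,\infty]$ with the integral restricted to one compact subinterval of $(0,\infty)$. By uniform continuity, we may then replace $2w(v)\,dv$ by finitely many point masses $c_j>0$ at points $v_j>0$, with $\sum_jc_j\le2\pi\tau$.

Let $\Lambda=\operatorname{diag}(v_jI_m)$, and let $W$ be the block column with blocks $(c_jv_j)^{1/2}I_m$. Then $W^\top\Lambda^{-1}W\le2\pi\tau I$. For a minimal symmetric realization $(A,B,S)$ of $J$,

$$C(\omega^2I+A^2)^{-1}B=-\omega^{-1}\operatorname{Im}J(\mathrm i\omega)\ge\omega^{-1}g(\omega).$$

The discrete form of (9) now gives

$$C(xI+A^2)^{-1}B+W^\top(xI+\Lambda^2)^{-1}W\ge0\qquad(x\ge0).\tag{10}$$

*Step 2: reduction of the degree.* The left side of (10) is $L^\top P(x)^{-1}L$, where

$$P(x)=\operatorname{diag}\big(S(xI+A^2),\ xI+\Lambda^2\big),\qquad L=\begin{bmatrix}C^\top\\W\end{bmatrix}.$$

By Lemma 1, $n_-(P(x))=n_-(S)=:p\le\mu(J)$ for all $x\ge0$. By Lemma 2, $n_\le(P(x)|_{\ker L^\top})=p$. Since $P(x)$ is affine in $x$, Lemma 3(b) gives a $p$-dimensional subspace $\mathcal X\subseteq\ker L^\top$ on which $P(x)\le0$ for every $x\ge0$.

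Let the columns of $V$ be an orthonormal basis of the projection of $\mathcal X$ onto the second block. There are at most $p$ columns. Put $\hat\Lambda=(V^\top\Lambda^2V)^{1/2}$ and $\hat W=V^\top W$, and use them to define $\hat P(x)$ and $\hat L$.

We still have $n_-(\hat P(x))=p$. Moreover, $\ker\hat L^\top$ contains a copy of $\mathcal X$ on which $\hat P(x)\le0$. Lemma 2 therefore shows that (10) holds with $\hat\Lambda,\hat W$ in place of $\Lambda,W$. Thus

$$R(s):=\hat W^\top(sI+\hat\Lambda)^{-1}\hat W$$

has the required sign property and degree.

Since $\|\hat\Lambda(\mathrm i\omega I+\hat\Lambda)^{-1}\|\le1$, we have $\|R\|_\infty=\|R(0)\|$. Finally, $V(V^\top\Theta V)^{-1}V^\top\le\Theta^{-1}$ for every $\Theta>0$. Hence

$$0\le R(0)=\frac2\pi\int_0^\infty\hat W^\top(\omega^2I+\hat\Lambda^2)^{-1}\hat W\,d\omega\le W^\top\Lambda^{-1}W\le2\pi\tau I.\qquad∎$$

### 3.3 Mechanical Realization

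The following theorem has the role that the Laplacian realization theorem has in [3].

**Theorem 10.** *A stable transfer function $G$ is the velocity transfer function of a mechanical system of order $r$ if and only if $G$ is admissible and $r\ge\kappa(G)$.*

The proof is in Appendix B. It assumes neither strict passivity nor simple poles or zeros.

**Remark 11.** Suppose $M,K>0$, but allow any symmetric $D$. The first part of the proof still shows that the order is at least $\iota(G)$. Ordering conditions on real eigenvalues and zeros for this relaxed problem appear in [10,4]. The second summand in (6) is the additional obstruction caused by $D\ge0$. Since $\kappa(G)\le\iota(G)+m$, semidefinite damping costs an admissible function at most $m$ further degrees of freedom. Section 4 shows that this cost is attained.

### 3.4 Error Analysis

Let $\hat G$ and $\hat H$ denote the velocity and position transfer functions of (4). It suffices to construct a mechanical system with $\hat D\ge0$. By asymptotic stability, adding a small positive multiple of $I$ to $\hat D$ then changes $\hat G$ and $\hat H$ arbitrarily little in the $\mathcal H_\infty$-norm.

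**Theorem 12.** *Let $\sigma_j$ be the Hankel singular values of the velocity transfer function $G$ of (1). Suppose $\sigma_k>\sigma_{k+1}$, and let $G_k$ be as in Lemma 6. For every $\varepsilon>0$, there is a system (4) with $\hat M,\hat D,\hat K>0$, of order*

$$r=\iota(G_k)+m\le\mu(G_k)+m\le k+m,$$

*such that*

$$\|G-\hat G\|_\infty\le2\sum_{j>k}\sigma_j+\varepsilon.$$

**Proof.** Put $Y=G_k+\delta I$. Since $G$ is positive real, (5) shows that $Y$ is positive real and $\|G-Y\|_\infty\le2\delta$. Also $\iota(Y)=\iota(G_k)$. By Lemma 8, for large $a$ the function $Y_a$ is admissible, $\kappa(Y_a)\le r$, and $\|G-Y_a\|_\infty<2\delta+\varepsilon$. Apply Theorem 10 to $Y_a$. ∎

If $G_k$ has no real poles, then $r\le k/2+m$. In first-order theory, every model with error below $\sigma_k$ has at least $k$ states. The next result is the mechanical counterpart, valid for any location of the poles.

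**Theorem 13.** *In the setting of Theorem 12, every mechanical system whose velocity transfer function $G'$ satisfies $\|G-G'\|_\infty<\sigma_k$ has order at least $r-2m$.*

**Proof.** Let $r'$ be its order, and fix $t>0$. Let $U_t$ be the isometry of $L^2(0,\infty;\mathbb R^m)$ that multiplies Laplace transforms by $(t-s)/(t+s)$. Its range has codimension $m$.

For a minimal symmetric realization of any stable symmetric $Y$, the map $\mathcal Cu=\int_0^\infty e^{Av}Bu(v)\,dv$ is onto, and

$$\Gamma_YU_t=\mathcal C^*S(tI+A)(tI-A)^{-1}\mathcal C.$$

This operator is self-adjoint and has rank at most $\deg Y$. By Lemma 1(a), it has exactly $\iota_t(Y)$ positive eigenvalues.

Theorem 10 gives $\iota_t(G')\le r'$. By Weyl's inequality, $\Gamma_GU_t$ has at most $r'$ eigenvalues in $[\sigma_k,\infty)$. Since the range of $U_t$ has codimension $m$, at least $k-m$ singular values of $\Gamma_GU_t$ lie in $[\sigma_k,\infty)$. Hence at least $k-m-r'$ eigenvalues lie in $(-\infty,-\sigma_k]$.

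By (5) and $\sigma_{k+1}<\sigma_k$, the operator $\Gamma_{G_k}U_t$ has at least $k-m-r'$ negative eigenvalues. Its rank is at most $k$, so $\iota_t(G_k)\le r'+m$. Maximizing over $t$ gives $r\le r'+2m$. ∎

**Theorem 14.** *Let $\sigma_j$ be the Hankel singular values of the position transfer function $H$ of (1), and suppose $\sigma_k>\sigma_{k+1}$. For every $\varepsilon>0$, there is a system (4) with $\hat M,\hat D,\hat K>0$, of order $r\le2k+m$, such that*

$$\|H-\hat H\|_\infty\le4\pi k\,\sigma_{k+1}+(2+2\pi)\sum_{j>k}\sigma_j+\varepsilon.\tag{11}$$

*For small $\varepsilon$, the right side is less than $8\pi\sum_{j>k/2}\sigma_j$.*

**Proof.** Apply Lemma 6 to $H$, and let $J$ be the strictly proper part of the approximant. Since $H(\infty)=0$, the discarded constant has norm at most $\delta$. Thus $\|H-J\|_\infty\le2\delta$.

By (5), $\sigma_j(H-J)\le\sigma_{k+1}$ for all $j$. Since $\operatorname{rank}\Gamma_J\le k$, we also have $\sigma_{j+k}(H-J)\le\sigma_j$. Therefore

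$$\sum_j\sigma_j(H-J)\le2k\sigma_{k+1}+\delta.$$

As $sH$ is positive real, Lemma 9 applies and provides a correction $R$. The function $Y=s(J+R)$ is stable, symmetric and positive real, and $Y(0)=0$.

Let $(A,B,S)$ be the direct sum of minimal symmetric realizations of $J$ and $R$. Then $(A,B,SA)$ is a symmetric realization of $Y$. Lemma 1(b) gives $\iota(Y)\le\mu(J)+\deg R\le2k$.

By Lemma 8(a) and Theorem 10, $Y_a/s$ is, for large $a$, the position transfer function of a mechanical system of order at most $2k+m$. By Lemma 8(c),

$$\|H-Y_a/s\|_\infty\le2\delta+2\pi(2k\sigma_{k+1}+\delta)+o(1),$$

which proves (11). The last assertion follows from $\sum_{j>k/2}\sigma_j\ge\frac k2\sigma_k+\delta$ and $\sigma_k>\sigma_{k+1}$. ∎

**Remark 15.** Ordinary balanced truncation is symmetric in the coordinates of Lemma 6 and has error at most $2\delta$ [5]. It can replace $G_k$ in Theorem 12, with $Y=G_k+2\delta I$. The bound then becomes $4\sum_{j>k}\sigma_j+\varepsilon$. Noncolocated sensors can be included as extra columns of $F$, in which case the bounds refer to the enlarged system.

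## 4 Illustrative Example

Consider (1) with $F=[1,0,0]^\top$ and

$$M=\frac14\begin{bmatrix}9&5&5\\5&9&5\\5&5&5\end{bmatrix},\quad D=\begin{bmatrix}1&1&0\\1&6&0\\0&0&0\end{bmatrix},\quad K=\frac14\begin{bmatrix}9&5&-5\\5&9&-5\\-5&-5&5\end{bmatrix}.$$

Put $\theta=s+1/s$. The Schur complement of the last diagonal entry of $Z(s)$ is

$$\theta I+\begin{bmatrix}1&1\\1&6\end{bmatrix}+\frac5\theta\begin{bmatrix}1&1\\1&1\end{bmatrix}.$$

It follows that $\det Z(s)=\frac54(\theta+5)(\theta^2+2\theta+5)$, so the system is asymptotically stable. Its velocity transfer function is

$$G(s)=\frac{\theta+1}{\theta^2+2\theta+5}=\frac{s(s^2+s+1)}{s^4+2s^3+7s^2+2s+1}.$$

This function has four nonreal poles, so $\iota_t(G)=2$ for all $t$. Balanced truncation to four states is exact. The result even has a second-order form with two degrees of freedom:

$$\hat M=\begin{bmatrix}19&3\\3&3\end{bmatrix},\quad\hat D=\begin{bmatrix}3&-5\\-5&3\end{bmatrix},\quad\hat K=\begin{bmatrix}3&3\\3&19\end{bmatrix},\quad\hat F=\sqrt3\begin{bmatrix}1\\1\end{bmatrix}.$$

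Here $\hat M,\hat K>0$, but $\hat D$ has the eigenvalue $-2$. This is the kind of model that the guarantees of [4] allow.

No other choice of coordinates removes the defect. Indeed,

$$G(s)+G(-s)=\frac{2(5-\theta^2)}{\theta^4+6\theta^2+25},\qquad G(1)+G(-1)=\frac2{65}>0.$$

Thus $\kappa(G)=3$, and Theorem 10 shows that three degrees of freedom are necessary when $D\ge0$. For $m$ uncoupled copies, order $2m$ suffices with indefinite damping, whereas $\kappa=3m$. The bound in Remark 11 is therefore attained for every $m$.

## 5 Concluding Remarks

Colocated mechanical systems can be reduced with positive definite mass, damping and stiffness matrices and an *a priori* $\mathcal H_\infty$ bound in their ordinary Hankel singular values. As in [3], the structure is recovered after the approximation from a coordinate-free condition. Here that condition also gives the exact minimal order.

The reduced model need not be a projection of the original displacement coordinates. The poles at $-a$ and $-1/a$ in (7) may make it numerically stiff, and we have not studied large-scale implementation. We also do not know whether the constants and the doubled order in Theorem 14 can be improved to those of Theorem 12.

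## Appendix A. Proof of Lemma 3

(a) The set of $r$-dimensional subspaces is compact. It therefore suffices to prove the conclusion for matrices $P'$ arbitrarily close to $P$. Take $P'$ within $\varepsilon/2$ of $P-\varepsilon I$. Then

$$n_-(P'+\beta Q)\ge r\qquad(\beta\in\mathbb R).\tag{12}$$

Write $Q=\operatorname{diag}(Q_1,0)$ with $Q_1$ nonsingular. We can choose $P'$ so that its block on $\ker Q$ is nonsingular, and so that $Q_1^{-1}P_1$ has simple eigenvalues, where $P_1$ is the Schur complement of that block. The second requirement is met by perturbing the first diagonal block, since the discriminant is a nonzero polynomial in $P_1$.

Eigenvectors for distinct eigenvalues are orthogonal for both bilinear forms. Hence $P'+\beta Q$ is congruent, by a real matrix independent of $\beta$, to a direct sum of blocks of three kinds:

1. constants $\pm1$;
2. $2\times2$ pencils with nonreal eigenvalues;
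3. scalars $\beta-b_j$ and $c_j-\beta$, ordered so that $b_1\ge b_2\ge\cdots$ and $c_1\le c_2\le\cdots$.

In a block of the second kind, $Q$ is indefinite, so we may take $Q=\begin{bmatrix}0&1\\1&0\end{bmatrix}$. The determinant $p_{11}p_{22}-(p_{12}+\beta)^2$ has no real zero, whence $p_{11}p_{22}<0$. The block thus has exactly one negative eigenvalue for every $\beta$, and it contains a vector on which $Q=0$ and $P'<0$. The same is true of a constant block $-1$.

Let $d$ be the total number of these two types of blocks. If $d\ge r$, we are done. Otherwise put $\ell=r-d$. By (12),

$$\#\{j:b_j>\beta\}+\#\{j:c_j<\beta\}\ge\ell\qquad(\beta\in\mathbb R).$$

Letting $\beta\to\pm\infty$ shows that both lists have at least $\ell$ members. Moreover, $c_{\ell+1-j}<b_j$ for $1\le j\le\ell$. Otherwise the count at $\beta=b_j$ would be at most $(j-1)+(\ell-j)<\ell$.

On the sum of the two basis vectors belonging to $b_j$ and $c_{\ell+1-j}$, we have $Q=0$ and $P'=c_{\ell+1-j}-b_j<0$. Altogether we have found $r$ such vectors, supported on disjoint sets of blocks. Their span is the required subspace.

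(b) Apply (a) to $\operatorname{diag}(P,0)$ and $\operatorname{diag}(Q,I_r)$. The added block supplies the hypothesis for $\beta<0$. On the resulting subspace, $x^\top Px\le0$ and $x^\top Qx+\|z\|^2=0$. The projection $(x,z)\mapsto x$ is injective there, and its image has the required properties. ∎

## Appendix B. Proof of Theorem 10

**Necessity.** Let $G$ come from a mechanical system of order $r$. It is symmetric, and

$$\operatorname{Re}G(\mathrm i\omega)=F^\top Z(\mathrm i\omega)^{-*}DZ(\mathrm i\omega)^{-1}F\ge0.$$

Let $t>0$ be such that $Z(-t)$ is nonsingular. In the realization (2),

$$S(A+tI)=\begin{bmatrix}-tK&-K\\-K&tM-D\end{bmatrix}.$$

The Schur complement of $-tK$ is $-Z(-t)$. Hence

$$\iota_t(G)\le n_-(Z(-t)).\tag{13}$$

Choose coordinates in which $tM+K/t=I$ and $D=\operatorname{diag}(d_j)$, with $d_j\ge0$. Then $Z(\pm t)=D\pm I$, and

$$Z(t)^{-1}+Z(-t)^{-1}=\operatorname{diag}\Big(\frac{2d_j}{d_j^2-1}\Big).$$

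An entry is positive exactly when $d_j>1$. Therefore

$$n_+\big(G(t)+G(-t)\big)\le n_+(Z(-t)).\tag{14}$$

For small and for large $t$ we have $Z(-t)<0$, so $G$ is admissible. Adding (13) and (14) bounds the bracket in (6) by $r$, except possibly at finitely many $t$. Positive eigenvalues persist under small perturbations, so the bound holds at those points too. Thus $\kappa(G)\le r$.

**Sufficiency.** Let $G$ be admissible and $r\ge\kappa(G)$.

*Step 1: a realization with $2r$ states.* As in [4], we add states that do not affect the transfer function. Let $(A_0,B_0,S_0)$ be a minimal symmetric realization, and put $\nu_\pm=n_\pm(S_0)$. Choose $a>1$ such that, for positive $t\notin(1/a,a)$, the point $-t$ is not a pole and $G(t)+G(-t)\le0$.

Then $\iota_t(G)=\nu_+$ for $t\ge a$. For $t\le1/a$, Lemma 1(a) gives $\iota_t(G)=n_+(S_0A_0)=\nu_-$. In particular, $\nu_\pm\le r$. Define

$$A=\operatorname{diag}(A_0,-aI_{r-\nu_+},-a^{-1}I_{r-\nu_-}),\quad S=\operatorname{diag}(S_0,I_{r-\nu_+},-I_{r-\nu_-}),\quad B=\begin{bmatrix}B_0\\0\\0\end{bmatrix}.$$

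This is a symmetric realization of $G$ with $A$ Hurwitz and $n_\pm(S)=r$. The added blocks contribute $r-\nu_+$ positive eigenvalues to $S(A+tI)$ if $t>a$. They contribute $r-\nu_-$ if $t<1/a$, and none otherwise. Hence, whenever $t>0$ and $A+tI$ is nonsingular,

$$n_+\big(S(A+tI)\big)+n_+\big(G(t)+G(-t)\big)\le r.\tag{15}$$

*Step 2: the subspace of positions.* Consider the symmetric pencil

$$P_\beta:=-SA^{-1}-\beta SA.$$

If $\beta\ne0$, $P_\beta$ is nonsingular and $s^2=-1/\beta$, then

$$CP_\beta^{-1}C^\top=-CA(I+\beta A^2)^{-1}B=\frac{G(s)+G(-s)}{2\beta}.\tag{16}$$

For $\beta>0$, the point $s$ is imaginary, so (16) is positive semidefinite. Lemma 1(a), with $f(z)=-(1+\beta z^2)/z$, gives $n_-(P_\beta)=n_-(S)=r$. By Lemma 2, $n_\le(P_\beta|_{\ker C})=r$.

For $\beta=-1/t^2$, we have $P_\beta=S(A+tI)f(A)$ with $f(z)=(z-t)/(t^2z)$, which is positive for $z<0$. Thus $P_\beta$ is congruent to $S(A+tI)$. Lemma 2, (16) and (15) give

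$$n_\le\big(P_\beta|_{\ker C}\big)=2r-n_+\big(S(A+tI)\big)-n_+\big(G(t)+G(-t)\big)\ge r.$$

By continuity, the bound extends to the finitely many remaining values of $\beta$. Lemma 3(a), applied on $\ker C$, yields $X\in\mathbb R^{2r\times r}$ of full column rank with

$$CX=0,\qquad X^\top SAX=0,\qquad X^\top SA^{-1}X\ge0.\tag{17}$$

*Step 3: $T:=[X,\ AX]$ is nonsingular.* Let $\mathcal X=\operatorname{im}X$. By (17) and a dimension count, $A\mathcal X$ is the $S$-orthogonal complement of $\mathcal X$. In particular, the form $S$ vanishes on $\mathcal N:=\mathcal X\cap A\mathcal X$.

Let $x\in\mathcal N$. Then $A^{-1}x\in\mathcal X$, so $x^\top SA^{-1}x=0$. The form $SA^{-1}$ is semidefinite on $\mathcal X$, and hence $X^\top SA^{-1}x=0$. This means that $A^{-1}x\in A\mathcal X$. Thus $\mathcal N$ is invariant under $A^{-1}$, and therefore under $A$.

Since $\mathcal N\subseteq\ker C$, it consists of unobservable states. These are exactly the states added in Step 1. If $\mathcal N\ne\{0\}$, it contains an eigenvector $x$ of $A$. As $a\ne1/a$, this vector lies in one of the two added blocks. Then $x^\top Sx\ne0$, a contradiction.

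*Step 4: the mechanical coordinates.* Put $V=AX$ and

$$K_0=-X^\top SX,\qquad M=V^\top SV,\qquad D=-V^\top SAV,\qquad F=V^\top SB.$$

By (17),

$$T^\top ST=\begin{bmatrix}-K_0&0\\0&M\end{bmatrix},\qquad T^\top SAT=\begin{bmatrix}0&M\\M&-D\end{bmatrix},\qquad T^\top SB=\begin{bmatrix}0\\F\end{bmatrix}.$$

In particular, $K_0$ and $M$ are nonsingular. With the state written as $X\xi+V\zeta$, the system reads

$$-K_0\dot\xi=M\zeta,\qquad M\dot\zeta=M\xi-D\zeta+Fu,\qquad y=F^\top\zeta.$$

Set $q=-M^{-1}K_0\xi$ and $K=MK_0^{-1}M$. Then $\dot q=\zeta$, and

$$M\ddot q+D\dot q+Kq=Fu,\qquad y=F^\top\dot q.$$

It remains to check definiteness. The upper left block of the identity

$$T^\top SA^{-1}T=(T^\top ST)(T^\top SAT)^{-1}(T^\top ST)$$

is $X^\top SA^{-1}X=K_0M^{-1}DM^{-1}K_0$. Hence $D\ge0$ by (17).

For $u=0$, the quantity $q^\top Kq+\dot q^\top M\dot q$ has derivative $-2\dot q^\top D\dot q\le0$. It tends to zero because $A$ is Hurwitz, so it is nonnegative at every initial state. Since $M$ and $K$ are nonsingular, both are positive definite. ∎
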